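\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tO}{\widetilde{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Polylogarithmic time enumeration of perfect matchings\\ in general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a Las Vegas algorithm that visits all perfect matchings of an arbitrary graph in expected polylogarithmic amortized time per matching, using polynomial space. The previous bound for non-bipartite graphs was linear in the number of edges. After polynomial preprocessing, the worst-case delay is also polylogarithmic with high probability.

The algorithm rests on two results about graphs with polynomially many perfect matchings. In such a graph, near-linear time suffices to find all edges that lie in a perfect matching, and to split the perfect matchings into two classes of near-linear size each.
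\end{abstract}

\section{Introduction}

A \emph{perfect matching} of a graph is a set of edges that covers every vertex exactly once. In bipartite graphs, most questions about perfect matchings reduce to directed reachability. In general graphs this reduction fails because of odd cycles, and its place is taken by Tutte's theorem and Edmonds' blossoms~\cite{edmonds,LP}. We write $n$, $m$ and $N$ for the numbers of vertices, edges and perfect matchings.

\medskip\noindent\textbf{Optimization and Counting.}
One perfect matching can be found in time $O(m\sqrt n)$~\cite{MV}, and a recent preprint gives a randomized almost-linear algorithm~\cite{openai}. Computing $N$ is \#P-complete~\cite{valiant}.

\medskip\noindent\textbf{Enumeration of Perfect Matchings.}
For bipartite graphs, the time per matching has fallen from $O(m)$~\cite{IRT,FM} to $O(n)$~\cite{uno97}, then to $O(\log n)$~\cite{uno01}, and recently, by Fink~\cite{fink}, to an amortized constant.

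General graphs have not shared in this progress. The uniqueness test of Gabow, Kaplan and Tarjan~\cite{GKT} gives $O(m)$ time per matching. The polytope traversal algorithms of~\cite{MM,FHMMM} solve at least one optimization problem per matching and so are no faster. We know of no bound below $O(m)$. Fink~\cite{fink} asks whether constant amortized time is possible.

\medskip\noindent\textbf{Our Contributions.}
We answer this question up to a polylogarithmic factor.

\begin{theorem}\label{thm:main}
There are a constant $c$ and a randomized algorithm that, given a simple graph and one of its perfect matchings, visits each of its $N$ perfect matchings exactly once, in expected total time $O((m+N)\log^c n)$ and space $O(m^2)$.
\end{theorem}

Randomness affects only the running time and the order of the visits. We use the word RAM with $O(\log n)$-bit words and the output model of~\cite{fink}: each visit provides a pointer to a \emph{visiting tree}, a binary tree whose leaves are exactly the edges of the matching. An implicit representation is necessary, because any two perfect matchings may differ in many edges.

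\begin{corollary}\label{cor:delay}
After polynomial preprocessing and in polynomial space, the perfect matchings can be visited so that, with probability at least $1-2^{-m}$, every delay between consecutive visits is $\log^{O(1)}n$.
\end{corollary}

\medskip\noindent\textbf{Algorithmic Techniques.}
We use binary partition~\cite{RT} within Uno's scheme of trimming and balancing~\cite{uno98,uno01}. As Gawrychowski and Knapik~\cite{GK} do for arborescences, we process graphs with more than $m^4$ solutions naively. The difficulty lies in the remaining graphs, where both bipartite ingredients are missing.

First, trimming must find the edges that lie in some perfect matching. For bipartite graphs this is a computation of strong components. For general graphs, the published algorithms take time $O(nm)$~\cite{CC} or use matrix multiplication~\cite{RV,cheriyan}. We observe that a graph with few perfect matchings has a small set of vertices whose deletion leaves a unique perfect matching. With Kotzig's theorem, this lets us evaluate the inverse Tutte matrix on all edges in near-linear time. Such an evaluation can err, and exponentially many evaluations are needed, so we certify each one combinatorially. The certificates are found by a local version of Edmonds' search. Its random rerouting step is adapted from local connectivity algorithms~\cite{CHILP,FNSYY}.

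Second, the bipartite analysis in~\cite{fink} finds a split that increases the total dimension of the subproblems. An odd wheel has no such split, since its perfect matchings are linearly independent. We find a balanced split instead. We prove that every perfect matching has an edge whose deletion preserves an $\Omega(1/\log N)$ fraction of the dimension. We then locate a good vertex by binary search in the union of a few sampled matchings. This union has few vertices of degree at least three, by the theorem of Esperet, Kardo\v{s}, King, Kr\'al' and Norine~\cite{EKKKN} that settled the Lov\'asz--Plummer conjecture.

\medskip\noindent\textbf{Extensions and Related Problems.}
We do not reach constant amortized time, which remains open for general graphs, and we have not tried to minimize $c$. We also leave open whether a deterministic algorithm can match Theorem~\ref{thm:main}.

\medskip
Section~\ref{sec:overview} derives Theorem~\ref{thm:main} from two subroutines, which Sections~\ref{sec:prelim}--\ref{sec:split} construct. Section~\ref{sec:delay} proves Corollary~\ref{cor:delay}.

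\section{Overview of our algorithm}\label{sec:overview}

The input graph is $G^\star$, with $m^\star$ edges. From now on, $m$ is the number of edges of the graph at hand. Intermediate graphs may have parallel edges but no loops, and each is stored with one perfect matching. Let $\M(G)$ be the set of perfect matchings of $G$ and $N(G)=|\M(G)|$. An edge is \emph{allowed} if it lies in a perfect matching, and \emph{forbidden} otherwise.

\medskip\noindent\textbf{Trimming edges.}
The first subroutine finds the forbidden edges.

\begin{theorem}\label{thm:trim}
There is a randomized algorithm that receives a graph $G$ with a perfect matching and an integer $\ell\ge\max\{2,\log_2 m\}$, and that returns the set of allowed edges whenever it stops. If $N(G)\le2^\ell$, its expected time is $m\ell^{O(1)}$.
\end{theorem}

\noindent\textbf{Trimming vertices of degree two.}
Every edge $e$ carries a binary tree $\eta_e$ whose leaves are edges of $G^\star$. Every recursive call also carries a possibly empty tree $\tau$. A matching $M\in\M(G)$ \emph{encodes} the set of all leaves of $\tau$ and of the trees $\eta_e$, $e\in M$. Initially $\tau$ is empty and $\eta_e$ is the single leaf $e$. To \emph{join} two trees, we create a new root above them. Existing nodes are never modified.

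To \emph{trim} a graph, delete its forbidden edges and apply the following rules as long as possible.
\begin{itemize}
\item Remove an isolated edge $e$ with its ends, and join $\eta_e$ to $\tau$.
\item Let $e_1e_2e_3e_4$ be a path, possibly closed, whose three inner vertices have degree two. Replace it by a path of two edges, the first carrying the join of $\eta_{e_1},\eta_{e_3}$ and the second the join of $\eta_{e_2},\eta_{e_4}$.
\end{itemize}
A perfect matching meets such a path in $\{e_1,e_3\}$ or in $\{e_2,e_4\}$. So both rules give a bijection of perfect matchings that preserves the encoded sets. Once the allowed edges are known, trimming takes linear time. We call the result \emph{trimmed}. All its edges are allowed and all its degrees are at least two.

\medskip\noindent\textbf{Splitting.}
A \emph{split} of a trimmed graph $G$ is a partition of the edges at some vertex into non-empty sets $A$ and $B$. Put $G_A=G\setminus A$ and $G_B=G\setminus B$. Then $\M(G)$ is the disjoint union of the non-empty sets $\M(G_A)$ and $\M(G_B)$. One augmenting path search supplies a perfect matching for the graph that lost the stored one.

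\begin{theorem}\label{thm:split}
There is a randomized algorithm that receives a non-empty trimmed graph $G$ and an integer $\ell\ge\max\{2,\log_2 m\}$, and that returns a split whenever it stops. If $N(G)\le2^\ell$, its expected time is $m\ell^{O(1)}$ and
\[ \min\{N(G_A),N(G_B)\}\ge \frac{m}{6000\,\ell}. \]
\end{theorem}

Both subroutines use space $m\ell^{O(1)}$.

\medskip\noindent\textbf{Our algorithm.}
We trim $G^\star$ and call the following procedure.

\medskip\noindent\textsc{Enumerate}$(G,\tau)$, for a trimmed graph $G$ with $m$ edges:
\begin{enumerate}
\item If $G$ is empty, visit $\tau$ and return.
\item Put $\ell=\lceil4\log_2m\rceil$. Find a split by Theorem~\ref{thm:split}, and the allowed edges of $G_A$ and $G_B$ by Theorem~\ref{thm:trim}. Let $t=m\ell^{O(1)}$ be the bound on the expected time of this step when $N(G)\le 2^\ell$. Interrupt the step after $mt$ operations.
\item If Step 2 was interrupted, take any split. Test each edge of $G_A$ and $G_B$ by one augmenting path search.
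\item Trim $G_A$ and recurse on it. Do the same for $G_B$.
\end{enumerate}
The allowed edges of $G^\star$ are found in the same way as in Steps 2 and 3.

\medskip\noindent\textbf{Summary.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Trimming preserves the encoded matchings, and splitting partitions them. So the recursion is a binary tree with $N$ leaves, one for each perfect matching of $G^\star$. The number of edges strictly decreases along every branch. Each call keeps $O(m)$ words, including the tree nodes it creates, so the space is $O((m^\star)^2)$.

In this proof $\tO$ hides powers of $\log n$. The \emph{cost} of a call excludes its recursive calls and is always $\tO(m^2)$. A non-terminal call is \emph{rich} if $N(G)>m^4$, and \emph{poor} otherwise.

Spread the cost of a rich call evenly over the leaves below it. Each leaf receives $\tO(1/m^2)$. The values of $m$ along a branch are distinct, so each leaf receives $\tO(1)$ in total.

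For a non-terminal call put $q=\min\{N(G_A),N(G_B),m^\star\}$. In a poor call, Step 2 is interrupted with probability at most $1/m\le1/2$, by Markov's inequality. Hence the expected cost is $\tO(m)$, and $q\ge m/(6000\ell)$ with probability at least $1/2$. So for some $\lambda=\log^{O(1)}n$, every poor call satisfies
\begin{equation}\label{eq:charge}
\mathbb E[\text{cost}]\le\lambda\,\mathbb E[q],
\end{equation}
conditionally on all earlier random choices.

It remains to bound $\sum q$. At most $N/m^\star$ calls have at least $m^\star$ leaves on both sides, and they contribute at most $N$. In any other call, charge one unit to each leaf on the smaller side. Going up from a leaf, the number of leaves in the current subtree at least doubles at each such charge, and the charges stop once it reaches $m^\star$. Therefore, for every outcome,
\begin{equation}\label{eq:sum}
\sum q\le N(\log_2m^\star+2).
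\end{equation}
By \eqref{eq:charge} and \eqref{eq:sum}, the poor calls cost $\tO(N)$ in expectation. The initial trimming takes expected time $\tO(m^\star)$ if $N\le(m^\star)^4$, and time $\tO((m^\star)^2)\le\tO(N)$ otherwise.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:split}, $\ell$ is the parameter of Theorems~\ref{thm:trim} and~\ref{thm:split}, and $\tO$ hides powers of $\ell$. We assume $N(G)\le2^\ell$. This assumption is used only to bound running times.

\medskip\noindent\textbf{Edmonds' search}~\cite{edmonds,LP}\textbf{.}
Given a matching and an exposed vertex $r$, the search from $r$ labels vertices as \emph{outer} and \emph{inner}. Each outer vertex is joined to $r$ by an even alternating path. A \emph{scan} inspects one edge from one outer end, so each edge is scanned at most twice. Performing $s$ scans and tracing one such path takes time $\tO(s)$. The search is \emph{complete} if it runs out of scans without finding an augmenting path. In that case, if $I$ is the set of inner vertices, the outer vertices form $|I|+1$ factor-critical components of the graph minus $I$. A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching.

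\medskip\noindent\textbf{Unique perfect matchings.}
Kotzig~\cite{kotzig} proved that a unique perfect matching of a non-empty graph contains a bridge. We use two algorithms of Gabow, Kaplan and Tarjan~\cite{GKT}. Given a perfect matching, the first finds an alternating cycle, or reports that there is none, in time $O(m)$. Given a graph with a unique perfect matching, the second orders the matching edges in time $O(m\log^4m)$ so that each is a bridge after the ends of the earlier ones are deleted.

\medskip\noindent\textbf{Rank.}
The \emph{cycle rank} of a graph is its number of edges, minus its number of vertices, plus its number of components. Let $\kappa(G)$ be the cycle rank of the spanning subgraph of allowed edges. Let $\rho(G)$ be the linear rank of the incidence vectors of $\M(G)$, which is their affine dimension plus one. If $G$ has no perfect matching, put $\kappa(G)=\rho(G)=0$. Theorem~\ref{thm:trim} lets us compute $\kappa$.

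\begin{lemma}\label{lem:rank}
If $G$ is non-empty and has a perfect matching, then $\kappa(G)/2+1\le\rho(G)\le\kappa(G)+1$. In particular $N(G)>\kappa(G)/2$, and if $\M(G)=\M(G_1)\cup\M(G_2)$, then
\begin{equation}\label{eq:sub}
\kappa(G)\le2\kappa(G_1)+2\kappa(G_2)+2.
\end{equation}
\end{lemma}
\begin{proof}
Both $\kappa$ and $\rho-1$ are additive over the components of the allowed subgraph. So let $G$ be connected with all edges allowed. Differences of perfect matchings lie in the kernel of the incidence matrix, whose dimension is at most $\kappa(G)$. This gives the upper bound.

By the two-ear theorem~\cite[Section 5.4]{LP}, $G$ is built from one edge by steps that add one or two paths of odd length, so that all edges are allowed after every step. There are at least $\kappa(G)/2$ steps. In each step, the old perfect matchings extend without using an end edge of a new path, while some new perfect matching uses one. So each step increases $\rho$. Finally, \eqref{eq:sub} follows from $\rho(G)\le\rho(G_1)+\rho(G_2)$.
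\end{proof}

\begin{lemma}\label{lem:size}
A trimmed graph satisfies $m\le9\kappa(G)$.
\end{lemma}
\begin{proof}
A component that is a cycle has two edges and cycle rank one. In any other component, of cycle rank $k$, suppress the vertices of degree two. The result has minimum degree at least three and hence at most $3(k-1)$ edges. Each of these replaces at most three edges.
\end{proof}

\begin{lemma}\label{lem:union}
The union of $t$ perfect matchings of $G$ has $O(t^3\ell)$ vertices of degree at least three. At most $\ell$ of its components are cycles.
\end{lemma}
\begin{proof}
Each cycle component doubles the number of perfect matchings, which gives the second claim. A vertex of degree at least three has degree three in the union of some three of the matchings, so it suffices to treat $t=3$.

Consider a path between vertices of degree three whose inner vertices have degree two. Its edges lie alternately in one of the three matchings and in both of the others. It starts and ends with an edge of the former kind, so its length is odd. Replace every such path by one edge, and discard the components with no vertex of degree three. We obtain a properly 3-edge-colored, hence bridgeless, cubic graph. Its perfect matchings extend to distinct perfect matchings of $G$. By~\cite{EKKKN}, a bridgeless cubic graph on $s$ vertices, with parallel edges permitted, has at least $2^{s/3656}$ perfect matchings. So $s\le3656\,\ell$.
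\end{proof}

\section{Forcing sets and bridge trees}

\begin{lemma}\label{lem:forcing}
In expected time $\tO(m)$ we can find $M_0\in\M(G)$ and a set $S$ of at most $4\ell$ vertices such that $M_0$ restricts to the unique perfect matching of $G-S$.
\end{lemma}
\begin{proof}
While the current matching has an alternating cycle, choose by a fixed rule a matching edge $e$ on it and an end $v$ of $e$. Toss a fair coin. On heads, delete all other edges at $v$. On tails, switch the matching along the cycle and delete $e$.

The possible runs form a binary tree with $N(G)$ leaves. So more than $\ell+2$ tosses occur with probability at most $N(G)2^{-\ell-2}\le1/4$, and in that case we restart. Otherwise, let $M_0$ be the final matching. Let $S$ consist of the chosen vertices $v$ and their partners in $M_0$, so that $|S|\le2\ell+4\le4\ell$. A perfect matching that contains the edges of $M_0$ on $S$ survives all deletions, and hence equals $M_0$.
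\end{proof}

Fix $M_0$ and $S$, and put $H=G-S$. A \emph{bridge tree} is a binary tree whose nodes are vertex sets. Its root is $V(H)$ and its leaves are empty. Every non-empty node $C$ is partitioned into odd sets $D\ni b$ and $D'\ni a$ such that $ab\in M_0$ is the only edge between them. The \emph{light} child of $C$ is $C'=D\setminus\{b\}$, and the \emph{heavy} child is $C''=D'\setminus\{a\}$. Each node is a union of edges of $M_0$, so it induces a graph with a unique perfect matching.

\begin{lemma}\label{lem:tree}
In time $\tO(m)$ we can build a bridge tree in which every branch enters $O(\log m)$ light children.
\end{lemma}
\begin{proof}
Order the matching edges of $H$ by the second algorithm of~\cite{GKT}. At a node $C$, take the first of these edges that lies in $C$. It is a bridge of $H[C]$. Search its two sides alternately, one edge at a time, until one side is exhausted. Call that side $D$ and put $D'=C\setminus D$. Both sets are odd, and the light child spans at most half of the edges of $H[C]$.

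Up to a logarithmic factor for moving the matching edges of $D$ into their own sorted list, the work at $C$ is the sum of the degrees in $D\cup\{a\}$. Every vertex lies in $O(\log m)$ sets $D$ and plays the role of $a$ at most once.
\end{proof}

The bridge tree has an algebraic use and a combinatorial use.

\begin{lemma}\label{lem:solve}
Let $T$ be a skew-symmetric matrix indexed by $V(H)$ over a field of odd characteristic. Suppose that $T$ vanishes outside the edges of $H$ and is non-zero on the edges of $M_0$ in $H$. Then $T$ is invertible, and $Tx=y$ can be solved with $\tO(m)$ field operations.
\end{lemma}
\begin{proof}
For every node $C$, the Pfaffian of the principal submatrix $T_C$ has exactly one non-zero term, so $T_C$ is invertible. The system $T_Cx=y$ reads
\begin{align*}
T_{C'}x_{C'}+T_{C',b}\,x_b&=y_{C'}, & T_{b,C'}\,x_{C'}+T_{ba}x_a&=y_b,\\
T_{C''}x_{C''}+T_{C'',a}\,x_a&=y_{C''}, & T_{a,C''}\,x_{C''}+T_{ab}x_b&=y_a.
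\end{align*}
Let $h_C=T_{C'}^{-1}T_{C',b}$. Skew-symmetry gives $h_C^\top T_{C'}=T_{b,C'}$ and $h_C^\top T_{C',b}=h_C^\top T_{C'}h_C=0$. Multiplying the first equation by $h_C^\top$ and substituting into the second, we get
\[ T_{ba}x_a=y_b-h_C^\top y_{C'}. \]
This determines $x_a$. We then find $x_{C''}$ recursively from the third equation, $x_b$ from the fourth, and $x_{C'}$ recursively from the first.

With $y$ updated in place, the work at $C$ is $O(|D|+\deg a+\deg b)$. So the whole recursion below $C$ costs $O(\log m)$ times the sum of the degrees in $C$. The vectors $h_C$ are computed beforehand, from the leaves up, each by solving one system in the light child. This takes $O(m\log^2m)$ operations.
\end{proof}

\begin{lemma}\label{lem:separate}
For every $M\in\M(G)$ and every node $C$, we can find in time $\tO(m)$ a set $Q(C)\subseteq M$ of at most $|S|$ edges with the following property. Every perfect matching that contains $Q(C)$ has the same edges leaving $C$ as $M$.
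\end{lemma}
\begin{proof}
Let $V(H)=C_0,C_1,\dots,C_j=C$ be the branch leading to $C$. Each $C_{i-1}$ is the disjoint union of $C_i$, one vertex $p_i$, and an odd set $O_i$ with no edge to $C_i$. Put $Y=S\cup\{p_1,\dots,p_j\}$. The sets $O_1,\dots,O_j,C$ partition $V(G)\setminus Y$, and no edge joins two of them.

The matching $M$ has an odd number of edges from each $O_i$ to $Y$. Designate one for each $i$. Let $Q(C)$ consist of the edges of $M$ that cover the remaining $|S|$ vertices of $Y$. Then $Q(C)$ has an even number of edges leaving each $O_i$. So a perfect matching containing $Q(C)$ needs a further edge from each $O_i$ to $Y$. These $j$ edges use up all vertices of $Y$ not covered by $Q(C)$. Hence all its edges leaving $C$ belong to $Q(C)$, and the same holds for $M$.
\end{proof}

\begin{lemma}\label{lem:hub}
Given a non-empty trimmed graph $G$ and any $M\in\M(G)$, we can find in expected time $\tO(m)$ an edge $e\in M$ with
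\[ \kappa(G-e)\ge\frac{\kappa(G)}{20\ell}-1. \]
\end{lemma}
\begin{proof}
We construct a list $L$ of at most $2|S|+3\le10\ell$ edges of $M$ such that
\begin{equation}\label{eq:list}
\rho(G)\le1+\sum_{e\in L}\rho(G-e).
\end{equation}
By Lemma~\ref{lem:rank}, this gives $\kappa(G)/2\le\sum_{e\in L}(\kappa(G-e)+1)$. We can then compute these values by Theorem~\ref{thm:trim}, whose proof does not use the present lemma, and return the best edge.

Call a node \emph{cyclic} if it contains all vertices of some $M$-alternating cycle. This can be tested in time $O(m)$. If the root is not cyclic, let $L$ consist of the edges of $M$ that meet $S$. Then $M$ is the only perfect matching containing $L$, and \eqref{eq:list} follows.

Otherwise we find a cyclic node $C$ with no cyclic child. To do so, follow heavy children by binary search to the last cyclic node, and continue from its light child if that child is cyclic. This takes $O(\log^2m)$ tests. Let $Z$ be an $M$-alternating cycle in $C$, and let $e_0\in Z\cap M$. Let $Q$ consist of $Q(C')$, $Q(C'')$ and the edges of $M$ at $a$ and $b$.

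Let $M'$ be a perfect matching containing $Q$. By Lemma~\ref{lem:separate}, a cycle of $M\triangle M'$ uses no edge leaving $C'$ or $C''$. It also avoids $a$ and $b$. If it met $C$, it would lie inside a child of $C$, which is impossible. So $M'$ agrees with $M$ at every vertex of $C$, and $M'\triangle Z\in\M(G-e_0)$.

The map $M'\mapsto M'\triangle Z$ adds a fixed vector to incidence vectors, so it preserves affine dimension. Thus the perfect matchings containing $Q$ have rank at most $\rho(G-e_0)$. Every other perfect matching lies in $\M(G-e)$ for some $e\in Q$. So \eqref{eq:list} holds for the list consisting of $Q$ and $e_0$.
\end{proof}

\section{Trimming}

We first guess the forbidden edges algebraically and then certify the guess. Fix a prime $p>8m^2$ with $O(\log m^\star)$ bits. One prime serves the whole enumeration, and it can be found in expected near-linear time by random sampling and trial division.

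\begin{lemma}\label{lem:guess}
In time $\tO(m)$ we can compute a random set $J$ of edges that is disjoint from $M_0$ and contains all forbidden edges. With probability at least $3/4$, it contains no other edge.
\end{lemma}
\begin{proof}
Let $T$ be the Tutte matrix of the simple graph underlying $G$. That is, $T_{uv}=-T_{vu}$ is an independent random non-zero element of $\mathbb F_p$ for each adjacent pair $u,v$, and all other entries are zero. If $T$ is invertible, then $(T^{-1})_{uv}$ equals, up to sign, the Pfaffian of $T$ without the rows and columns $u,v$, divided by the Pfaffian of $T$~\cite{RV}. So this entry is zero for every forbidden edge $uv$.

The Pfaffian of $T$ and the Pfaffians belonging to allowed edges are at most $m+1$ non-zero polynomials of degree at most $m$. By the Schwartz--Zippel lemma, none of them vanishes with probability at least $3/4$. We let $J$ consist of the edges $uv\notin M_0$ with $(T^{-1})_{uv}=0$. If $T$ is singular, we put $J=E(G)\setminus M_0$.

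To compute these entries, write
\[ T=\begin{pmatrix}T_H&P\\-P^\top&T_S\end{pmatrix},\qquad
\Phi=T_H^{-1}P,\qquad \Sigma=T_S+P^\top\Phi,\qquad
\Psi=\begin{pmatrix}-\Phi\\ I\end{pmatrix}. \]
The matrix $\Phi$ has at most $4\ell$ columns, each computed by Lemma~\ref{lem:solve}. The matrix $T$ is invertible if and only if $\Sigma$ is, and then
\[ T^{-1}=\begin{pmatrix}T_H^{-1}&0\\0&0\end{pmatrix}+\Psi\Sigma^{-1}\Psi^\top. \]
The first term vanishes on every edge outside $M_0$, because $H$ has a unique perfect matching. Each entry of the second term costs $O(\ell^2)$ operations.
\end{proof}

\noindent\textbf{Traps.}
Let $F$ be a graph with a perfect matching $M$. A \emph{trap} consists of a vertex set $Y$ and $k=|Y|-1$ odd components $K_1,\dots,K_k$ of $F-Y$. Let $W$ be the set of vertices of these components, and put $X=Y\cup W$ and $R=V(F)\setminus X$. Both $X$ and $R$ are odd. The \emph{volume} of a vertex set is the number of edges with an end in it, and the volume of the trap is that of $W$.

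Every perfect matching needs an edge from each of the $k+1$ odd sets $K_1,\dots,K_k,R$ to $Y$, and these edges use up $Y$. Therefore:
\begin{quote}
$(*)$\quad Every perfect matching has exactly one edge from each of $K_1,\dots,K_k,R$ to $Y$, and no edge inside $Y$.
\end{quote}
A trap \emph{captures} the edges inside $Y$. Every forbidden edge $f=uv$ is captured by some trap. Indeed, Tutte's theorem applied to $F-u-v$ gives a set $Y\ni u,v$ such that $F-Y$ has at least $|Y|$ odd components. Let $\nu(f)$ be the least volume of a trap capturing $f$.

\begin{lemma}\label{lem:local}
Let $F$ have at most $m$ edges, and let $f$ be forbidden. With probability at least $1-1/(4m)$, we can find in time $\tO(\nu(f))$ a trap capturing $f$ whose components $K_i$ are factor-critical. Moreover, each $K_i$ then has volume at most $\frac89|E(F)|$.
\end{lemma}
\begin{proof}
Let $f=uv$, and let $u',v'$ be the partners of $u,v$ in $M$. We work in $F-u-v$, where $M$ leaves only $u'$ and $v'$ exposed and there is no augmenting path. Edges from outer vertices to $u$ or $v$ are skipped but counted as scans. A complete search with inner set $I$ yields a trap with $Y=I\cup\{u,v\}$ and factor-critical components. Its volume is at most the number of scans.

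An \emph{attempt} with budget $\beta$ runs as follows. Search from $u'$ for at most $4\beta$ scans. If the search is not complete, choose one of these scans uniformly at random and let $z$ be its outer vertex. Switch the matching along the even alternating path from $u'$ to $z$, and search from $v'$ for at most $4\beta$ scans. Finally, restore the matching. The attempt succeeds if either search is complete.

We claim that it succeeds with probability at least $1/2$ if $\beta\ge\nu(f)$. Fix a trap of volume $\nu(f)$ capturing $f$. In $F-u-v$, the $k+1$ odd sets $K_1,\dots,K_k,R$ have only $k-1$ outside neighbors available, namely $Y\setminus\{u,v\}$. So if a matching of $F-u-v$ exposes exactly two vertices, they lie in two different odd sets. An outer vertex can be exposed in place of the root of its search. Hence no outer vertex lies in $Y$.

At most $2\nu(f)\le2\beta$ scans are made from $W$. So if the first search is not complete, then $z\in R$ with probability at least $1/2$. In that case $z$ stays exposed during the second search, and all outer vertices of that search lie in $W$. It is therefore complete after at most $2\nu(f)$ scans. This proves the claim.

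Try $\beta=1,2,4,\dots$ with $\lceil\log_2(4m)\rceil$ attempts each, until one succeeds. With the stated probability we stop at some $\beta<2\nu(f)$, with a trap of volume less than $8\nu(f)$. Let $K_i$ be a component of this trap, of volume $w$. Replace $K_i$ by an odd component of $F-Y$ inside the set $R$ of this trap. We obtain another trap capturing $f$, and its volume counts no edge that meets $K_i$. Hence $w<8\nu(f)\le8(|E(F)|-w)$, as required.
\end{proof}

\begin{lemma}\label{lem:check}
There is an $\tO(m)$-time randomized test that receives a graph $F$ with at most $m$ edges, a perfect matching $M$, and an edge set $J$ disjoint from $M$. If $J$ contains an allowed edge, the test rejects. If $J$ is exactly the set of forbidden edges, it accepts with probability at least $3/4$.
\end{lemma}
\begin{proof}
If $J$ is empty, accept. Otherwise run the procedure of Lemma~\ref{lem:local} on some $f\in J$. Reject if $f$ is parallel to an edge of $M$ or an augmenting path appears. Any trap returned is valid and has factor-critical components, whatever $J$ is.

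Let $\Gamma$ be the bipartite graph formed by the edges between $Y$ and $W$, with each $K_i$ contracted. Call $y\in Y$ \emph{usable} if $\Gamma-y$ has a perfect matching. These vertices are found by one alternating search in $\Gamma$, starting at the vertex of $Y$ that $M$ matches into $R$. We form the following graphs, each of which inherits a perfect matching from $M$.
\begin{itemize}
\item $F^\circ$ arises from $F$ by deleting the edges inside $X$ and the edges at non-usable vertices of $Y$, and then contracting $X$.
\item $\Gamma^+$ is $\Gamma$ with a new vertex, joined to each $y\in Y$ that has an edge to $R$ not belonging to $J$.
\item $F_i$ is $K_i$ with a new vertex. Every edge between $K_i$ and $Y$ that does not belong to $J$ is redirected from $Y$ to the new vertex.
\end{itemize}
Since $\Gamma^+$ is bipartite, its allowed edges are found in linear time from strong components~\cite{IRT}. Reject if one of them belongs to $J$. Otherwise apply the test to $F^\circ$ and to each $F_i$, each with the edges of $J$ that it contains. Accept if all these tests accept.

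\emph{Soundness.} Suppose that a perfect matching $M'$ of $F$ meets $J$. By $(*)$, it induces a perfect matching of $F^\circ$. If this matching avoids $J$, then the edge of $M'$ leaving $X$ is not in $J$, so $M'$ induces a perfect matching of $\Gamma^+$. If that also avoids $J$, then $M'$ induces a perfect matching of every $F_i$, and one of these meets $J$. By induction, the test does not accept.

\emph{Completeness.} Suppose that $J$ is the set of forbidden edges of $F$. Then every perfect matching of $F$ induces perfect matchings of $F^\circ$, $\Gamma^+$ and all $F_i$. Conversely, every perfect matching of one of these graphs extends to $F$, as follows.

For $F^\circ$, we use the definition of a usable vertex and the factor-criticality of the $K_i$. For $\Gamma^+$, the edge at the new vertex stands for an allowed edge from $Y$ to $R$. We take the part of a perfect matching through that edge that covers $R$, and again use factor-criticality. For $F_i$, the edge at the new vertex is allowed in $F$. We take a perfect matching through it and replace its part inside $K_i$.

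Hence the test on $\Gamma^+$ passes, and in every recursive instance $J$ is again exactly the set of forbidden edges.

\emph{Running time.} Assume the hypothesis of the completeness part. Each search removes its edge $f$ from all instances, so there are at most $m$ searches. With probability at least $3/4$, all of them meet the bounds of Lemma~\ref{lem:local}. Assume that they do.

We turn $F$ into $F^\circ$ in place. Each vertex keeps two linked lists of edges, one for $J$ and one for the other edges. Contraction concatenates lists and updates a union--find structure. Edges inside $Y$ become loops, which are discarded when first encountered and are not counted as scans. To build $\Gamma^+$, we read the second list of each $y\in Y$ only up to its first edge to $R$. The edges passed over lie inside $X$ and are discarded.

The search costs $\tO(\nu(f))$, and $\nu(f)$ is at most the volume of the trap found. So one step costs $\tO(1)$ per edge that it removes from $F$, apart from the loops, each of which is paid for once. The entire sequence $F,F^\circ,F^{\circ\circ},\dots$ therefore takes time $\tO(|E(F)|)$. The graphs $F_i$ created along this sequence are edge-disjoint, and each has at most $\frac89|E(F)|$ edges. So the recursion on these graphs has depth $O(\log m)$, and the total time is $\tO(m)$. We make the test reject whenever it exceeds this bound.
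\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trim}]
Apply Lemmas~\ref{lem:forcing} and~\ref{lem:tree}. Then repeatedly compute $J$ by Lemma~\ref{lem:guess} and test $(G,M_0,J)$ by Lemma~\ref{lem:check}, until the test accepts. An accepted set contains every forbidden edge and no allowed edge. Each round is accepted with probability at least $9/16$.
\end{proof}

\section{Constructing sets $A$ and $B$}\label{sec:split}

Let $G$ be non-empty and trimmed, and put $\theta=\kappa(G)/(40\ell)$. We look for a \emph{balanced} split, meaning one with $\kappa(G_A),\kappa(G_B)\ge\theta/8$. By Lemmas~\ref{lem:rank} and~\ref{lem:size}, each side then has at least $\theta/16\ge m/(6000\ell)$ perfect matchings. If $\theta<4$, every split meets this last bound. So assume $\theta\ge4$.

An edge $e$ is \emph{dominant} if $\kappa(G-e)<\theta$. Lemma~\ref{lem:hub} finds a non-dominant edge in any given perfect matching, because $2\theta-1\ge\theta$. Each vertex has at most one dominant edge. Indeed, every perfect matching avoids one of any two edges at a vertex, so two dominant edges would give $\kappa(G)<4\theta+2$ by \eqref{eq:sub}.

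\begin{lemma}\label{lem:probe}
Given a vertex $v$, we can find in expected time $\tO(m)$ either a balanced split or the dominant edge at $v$.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_d$ be the edges at $v$. Let $G_{\le j}$ be the subgraph that keeps only $e_1,\dots,e_j$ at $v$, and define $G_{>j}$ similarly. We have $\kappa(G_{\le0})=0$ and $G_{\le d}=G$. So binary search with Theorem~\ref{thm:trim} finds $j$ such that
\[ \kappa(G_{\le j-1})<\theta/8\le\kappa(G_{\le j}). \]
If $\kappa(G_{>j})\ge\theta/8$, we have a balanced split. Otherwise \eqref{eq:sub} gives $\kappa(G-e_j)<\theta/2+2\le\theta$, so $e_j$ is dominant.
\end{proof}

We call this operation \emph{probing} $v$. It remains to reach a balanced split with only $\tO(1)$ probes.

\begin{lemma}\label{lem:sample}
In time $\tO(m)$ we can find a union $U$ of $O(\log m)$ perfect matchings that, with probability at least $1/2$, contains all dominant edges.
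\end{lemma}
\begin{proof}
Choose $\lceil18\ln(2m)\rceil$ edges independently and uniformly at random, and find a perfect matching through each. Let $e$ be dominant. Deleting an edge lowers the cycle rank by at most one. Hence at least $\kappa(G)-\theta\ge\kappa(G)/2\ge m/18$ edges of $G$ are absent from the allowed subgraph of $G-e$. Every perfect matching through one of these edges contains $e$. So $U$ misses $e$ with probability at most $1/(2m)$, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Sample $U$ by Lemma~\ref{lem:sample}. We stop as soon as a probe returns a balanced split. If a probe returns an edge outside $U$, we start again with a new sample, which happens with probability at most $1/2$. We show that one of these two events occurs within $\tO(1)$ probes. Suppose, then, that every probe below returns a dominant edge in $U$.

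Mark all vertices of degree at least three in $U$, and one vertex on each component of $U$ that is a cycle. By Lemma~\ref{lem:union}, there are $O(\ell^4)$ marked vertices. Probe all of them. Apart from its isolated edges, $U$ decomposes into \emph{threads}. These are paths, possibly closed, whose ends are marked and whose inner vertices are unmarked and have degree two in $U$.

A thread $g_1,\dots,g_s$ has two \emph{patterns}: its odd-numbered edges and its even-numbered edges. Each pattern covers every inner vertex exactly once. We say that an edge of the thread \emph{votes} for the pattern containing it if it is dominant, and for the other pattern if it is not. The probes of the marked vertices reveal the votes of $g_1$ and $g_s$.

\smallskip
\emph{Two different votes on one thread lead to a contradiction.} Suppose we know that $g_i$ and $g_{i'}$ vote differently, where $i<i'$. Put $j=\lfloor(i+i')/2\rfloor$ and probe the inner vertex between $g_j$ and $g_{j+1}$. Exactly one of these two edges is dominant, so they cast the same vote, which we learn. Hence one of the pairs $(g_i,g_j)$ and $(g_{j+1},g_{i'})$ votes differently, and we continue with that pair. After $O(\log m)$ probes the pair consists of a single edge, which is impossible.

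\smallskip
So the first and last edges of every thread vote for the same pattern. Let $M$ be the union of these patterns and the isolated edges of $U$. At a marked vertex, $M$ contains exactly the dominant edge. Every other vertex is also covered exactly once. Thus $M$ is a perfect matching of $G$, and Lemma~\ref{lem:hub} finds a non-dominant edge $e\in M$.

If $e$ is an isolated edge of $U$, probe one of its ends. This probe cannot return a dominant edge in $U$. If $e$ lies on a thread, then it votes against the pattern chosen for that thread, and the binary search above applies to $g_1$ and $e$. Both cases contradict our supposition.

Each sample therefore uses $O(\ell^4)$ probes and at most one application of Lemma~\ref{lem:hub}. The expected number of samples is at most two.
\end{proof}

\section{Worst-case delay}\label{sec:delay}

\begin{proof}[Proof of Corollary~\ref{cor:delay}]
Write $m=m^\star$, which we may assume to be large, and put $w=m^8$. List the $N-1$ non-terminal calls in order of execution, and cut the list into blocks of $w$ calls. The recursion has depth at most $m$, so every block except the last produces at least $w-m\ge w/2$ matchings.

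Assign to each poor call its cost minus $\lambda q$, and assign zero to each rich call. By \eqref{eq:charge}, these values are supermartingale differences, and their absolute values are at most $m^3$. By Azuma's inequality, their sum over a block exceeds $w$ with probability at most $e^{-m^2/2}$. There are at most $2^m$ blocks. So with probability at least $1-2^{-m}$, no block has sum above $w$. Assume this.

At most $m$ calls of a block have descendants in later blocks. The other calls form whole subtrees with at most $2w$ leaves in total. Apply \eqref{eq:sum} and the charging of rich calls to these subtrees. It follows that every block takes time at most $\Lambda=w\log^{O(1)}n$.

Now buffer the roots of the visiting trees in a queue of capacity $2w$, which is filled during preprocessing. Between two visits, run the algorithm for $\lceil4\Lambda/w\rceil$ steps, pausing while the queue is full. If $s$ visits have passed since the queue was last full and the algorithm has not finished, then at least $4s/w-2$ whole blocks have been completed in that time. They produce at least $2s-w$ matchings, so the queue is not empty.

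Tree nodes are never modified, so the buffered trees stay valid. The nodes created by a call are returned to a free list when its last matching has been visited. Only polynomially many calls hold nodes at any time, so the space is polynomial.
\end{proof}

\appendix
\section{List of symbols}
\begin{description}
\item[$G^\star,m^\star$] The input graph and its number of edges.
\item[$\M(G),N(G)$] The set of perfect matchings of $G$ and its size.
\item[$\kappa(G),\rho(G)$] The cycle rank of the allowed subgraph, and the linear rank of $\M(G)$.
\item[$\ell$] An upper bound on $\log_2m$ and $\log_2N(G)$.
\item[$M_0,S,H$] The matching and vertex set of Lemma~\ref{lem:forcing}, and the graph $G-S$.
\item[$C,C',C''$] A node of the bridge tree, its light child and its heavy child.
\item[$J$] The guessed set of forbidden edges.
\item[$\nu(f)$] The least volume of a trap capturing $f$.
\item[$\theta$] The threshold $\kappa(G)/(40\ell)$ that defines dominant edges.
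\item[$U$] The union of the sampled perfect matchings.
\end{description}

\end{document}
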